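\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title[Sparse perturbations of viscous Hamilton--Jacobi equations]{First-order expansions of viscous effective Hamiltonians under sparse random and periodic perturbations}
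\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the homogenization of
\[
u^\ep_t+H\Big(\frac x\ep,Du^\ep\Big)-f\Big(\frac x\ep\Big)=\frac\ep2\Delta u^\ep\qquad\text{in }\R^n\times(0,\infty),
\]
where $H$ is periodic and uniformly convex. The perturbation $f$ is a sum of copies of a nonnegative bump, placed either on $R\Z^n$ or on a Bernoulli subset of $\Z^n$ of density $\eta$. For the equation without viscosity, Cardaliaguet, Le Bris and Souganidis found the first-order change of the effective Hamiltonian as $R\to\infty$ or $\eta\to0$, and showed that it vanishes for $n\ge2$.

We solve the viscous problem in every dimension and for every momentum $p$. Away from the minimum point of the effective Hamiltonian $\ol H$, we prove that
\[
\ol H_\eta(p)=\ol H(p)-\kappa(p)\eta+o(\eta),
\]
where $\kappa(p)>0$ is given by a nonlinear problem with a single defect. The periodic perturbation has the same coefficient, except when $n=2$ and $D\ol H(p)$ has a rational direction. In that case the coefficient is $\kappa(p)\,\theta\cot\theta$ for an explicit $\theta\in(0,\pi/2)$.
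\end{abstract}

\maketitle

\section{Introduction}

Given $\ep>0$ and a Lipschitz function $g$, let $u^\ep$ solve
\begin{equation}\label{eq:C}
\begin{cases}
u^\ep_t+H\left(\frac x\ep,Du^\ep\right)-f\left(\frac x\ep\right)=\frac\ep2\Delta u^\ep\quad&\text{in }\R^n\times(0,\infty),\\
u^\ep(x,0)=g(x)&\text{on }\R^n.
\end{cases}
\end{equation}
The Hamiltonian $H=H(y,p)$ describes a periodic medium, and $f$ is made of sparse copies of a bump $\zeta$. Our standing hypotheses are the following.
\begin{itemize}
\item[(A1)] $H\in C^\infty(\R^n\times\R^n)$ is $\Z^n$-periodic in $y$.
\item[(A2)] There are $0<\lambda\le\Lambda$ with $\lambda I_n\le D^2_pH\le\Lambda I_n$, and $|D_yH|\le C(1+|p|^2)$.
\item[(A3)] $\zeta\ge0$ is Lipschitz, compactly supported and not identically zero.
\end{itemize}
The model case is the mechanical Hamiltonian $H(y,p)=\frac12|p|^2+V(y)$.

When $f=0$, $u^\ep$ converges to the solution of $u_t+\ol H(Du)=0$; see \cite{Ev}. Here $\ol H(p)$ is the unique constant for which the cell problem
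\begin{equation}\label{eq:cell}
-\tfrac12\Delta v_p+H(y,p+Dv_p)=\ol H(p)\qquad\text{in }\T^n,\qquad v_p(0)=0,
\end{equation}
has a solution. We take for $f$ one of the two functions
\begin{equation}\label{eq:pert}
\zeta_\eta(y)=\sum_{k\in\Z^n}X_k\,\zeta(y-k),\qquad\qquad\zeta_R(y)=\sum_{k\in\Z^n}\zeta(y-Rk),
\end{equation}
where the $X_k$ are independent Bernoulli variables with mean $\eta\in(0,1)$, and $R\in\N$. Equation \eqref{eq:C} still homogenizes, almost surely in the first case \cite{LS,KRV,AS,AT1}. Denote the effective Hamiltonians by $\ol H_\eta$ and $\ol H_R$. The perturbations have small density but not small amplitude, and the problem is to determine
\begin{equation}\label{eq:limits}
\lim_{\eta\to0}\frac{\ol H(p)-\ol H_\eta(p)}{\eta}\qquad\text{and}\qquad\lim_{R\to\infty}R^n\big(\ol H(p)-\ol H_R(p)\big).
\end{equation}

For linear elliptic equations, such expansions go back to the Clausius--Mossotti formula and were studied in \cite{AL,Mo,DG}. Cardaliaguet, Le Bris and Souganidis \cite{CLS} posed the problem for Hamilton--Jacobi equations, with the perturbations \eqref{eq:pert}, and solved it for the first-order equation. Under their hypotheses, the limits are nontrivial for $n=1$ and vanish for $n\ge2$. Their proof rests on weak KAM theory, and the vanishing reflects the ability of optimal curves to go around the bumps.

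With viscosity, the optimal paths are diffusions, which cannot avoid a bump for free. The quotients in \eqref{eq:limits} are easily seen to be bounded (Lemma \ref{lem:energy}). To our knowledge, the existence and the values of the limits have remained open. The closest results concern $H=\frac12|p|^2$, for which the Hopf--Cole transform leads to Brownian motion among obstacles \cite{Sz}. See \cite{Kac,RT,CM} for the role of the scattering length and of the capacity in the absence of drift, \cite{EL} for the Wiener sausage with drift, and \cite{KMZ,MM} for lattice walks in small random potentials. These works rely on linearity.

Our method comes from a paper of Liu, Tran and Yu \cite{LTY} on a different question, the rate of convergence of $u^\ep$ for mechanical Hamiltonians. They use the Hopf--Cole transform and a Doob transform built from $v_p$ to reach a periodic diffusion, and then estimate its kernel along the ballistic ray. We use the same diffusion and the same kind of estimate to control the interaction between distant bumps. Since our $H$ is not quadratic, the Hopf--Cole transform will provide inequalities only.

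Fix $p\in\R^n$, and set $q=D\ol H(p)$. The vector $q$ vanishes for exactly one value of $p$. Define
\begin{gather*}
b(y)=-D_pH(y,p+Dv_p(y)),\qquad\cG=\tfrac12\Delta+b\cdot D,\\
N(y,\xi)=H(y,p+Dv_p+\xi)-H(y,p+Dv_p)+b\cdot\xi .
\end{gather*}
Let $m>0$ be the periodic solution of $\cG^*m=0$ with $\int_{\T^n}m=1$. We will show that, if $q\neq0$ or $n\ge3$, the single-defect problem
\begin{equation}\label{eq:defect}
-\cG w+N(y,Dw)=\zeta\quad\text{in }\R^n,\qquad Dw\in L^2(\R^n)\cap L^\infty(\R^n),
\end{equation}
has a solution, which is unique up to an additive constant, and that
\begin{equation}\label{eq:kappa}
\kappa(p):=\int_{\R^n}m\,\big(\zeta-N(y,Dw)\big)\,dy>0 .
\end{equation}
The main results read as follows.

\begin{theorem}\label{thm:random}
Assume {\rm(A1)--(A3)}, and let $n\ge1$. If $q\ne0$, then
\[
\lim_{\eta\to0}\frac{\ol H(p)-\ol H_\eta(p)}{\eta}=\kappa(p).
\]
If $q=0$, then $\ol H_\eta(p)=\ol H(p)$ for all $\eta\in(0,1)$.
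\end{theorem}

We call $p$ \emph{resonant} if $n=2$, $q\ne0$, and $\nu\cdot q=0$ for some $\nu\in\Z^2\setminus\{0\}$. In that case we take $\nu$ with coprime entries and put
\[
\sigma^2=\int_{\T^2}m\,\big|\nu+D(\nu\cdot D_pv_p)\big|^2dy,\qquad\gamma=\nu\cdot D^2\ol H(p)\nu .
\]

\begin{theorem}\label{thm:periodic}
Assume {\rm(A1)--(A3)}, and let $n\ge1$. Then
\[
\lim_{R\to\infty}R^n\big(\ol H(p)-\ol H_R(p)\big)=
\begin{cases}
0&\text{if $q=0$ and $n\le2$},\\
\kappa(p)\,\theta\cot\theta\quad&\text{if $p$ is resonant},\\
\kappa(p)&\text{in all other cases},
\end{cases}
\]
where $\theta\in(0,\pi/2)$ is the unique solution of
\begin{equation}\label{eq:theta}
\theta\tan\theta=\frac{\gamma\,\kappa(p)}{2\sigma^4}.
\end{equation}
\end{theorem}

\begin{remark}
In the plane, the resonant momenta form a dense union of countably many curves. There $\theta\cot\theta<1$, so that one defect in a large periodic cell gives the wrong coefficient for the random medium. No Diophantine condition is needed at the other momenta.

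We do not estimate the remainders. It would be interesting to do so, and to treat degenerate diffusions, which lie between our setting and that of \cite{CLS}.
\end{remark}

\begin{remark}
The results have a probabilistic reading. Let $Y_t$ be the diffusion generated by $\cG$. For the mechanical Hamiltonian, it is the Doob-transformed process of \cite{LTY}, and Proposition \ref{prop:defect}(ii) together with the Feynman--Kac formula gives, for $n\ge2$,
\[
\kappa(p)=\int_{\R^n}m(y)\,\zeta(y)\,\bE_y\Big[\exp\Big(-\int_0^\infty\zeta(Y_t)\,dt\Big)\Big]dy .
\]
Thus $\kappa$ is a scattering length of $\zeta$ for this process.

The process moves with velocity $-q$ and spreads by $\sqrt t$ around its ray, so it needs time $R^2$ to mix on a torus of size $R$. If the ray passes through points of $R\Z^n$, the expected number of further bumps met before that time is of order $\sum_{j\le R}(jR)^{-(n-1)/2}$. This tends to zero for $n\ge3$ and is of order one for $n=2$, which explains the resonance.
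\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects basic properties of the perturbed problems. Section \ref{sec:main} proves Theorems \ref{thm:random} and \ref{thm:periodic} in the main cases. It relies on ballistic bounds for the Green operator of $\cG$ and on the analysis of \eqref{eq:defect}, both of which are established in Section \ref{sec:props}. Appendix \ref{sec:app} treats the remaining cases, which are more elementary.

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, constants depend only on $n,H,\zeta$ and $p$. We write $\kappa=\kappa(p)$, $N(Dw)=N(y,Dw(y))$ and $Q_R=[-R/2,R/2)^n$, and we fix $\rho$ with $\operatorname{supp}\zeta\subset B_\rho$. By (A2), $N(y,\cdot)$ is convex, and
\begin{equation}\label{eq:N}
\tfrac\lambda2|\xi|^2\le N(y,\xi)\le\tfrac\Lambda2|\xi|^2,\qquad|N(y,\xi)-N(y,\xi')|\le\Lambda(|\xi|+|\xi'|)|\xi-\xi'|.
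\end{equation}
If $u=p\cdot y+v_p+w$, then
\begin{equation}\label{eq:doob}
-\tfrac12\Delta u+H(y,Du)-\ol H(p)=-\cG w+N(Dw).
\end{equation}
This is the nonlinear form of the Doob transform.

We have $\int m\,\cG f=0$ whenever $f\in W^{2,\infty}$ has compact support, and also whenever $f\in W^{2,\infty}$ is $R\Z^n$-periodic and the integral is over $Q_R$. Applied to a product of $R\Z^n$-periodic functions, this gives
\begin{equation}\label{eq:product}
-\int_{Q_R}m\,f_1\,\cG f_2=\int_{Q_R}m\,\big(f_2\,\cG f_1+Df_1\cdot Df_2\big).
\end{equation}

\begin{lemma}\label{lem:ell}
The map $p\mapsto(v_p,\ol H(p))$ is smooth. For $\nu\in\R^n\setminus\{0\}$, the function $\ell_\nu(y)=\nu\cdot y+\nu\cdot D_pv_p(y)$ satisfies $\cG\ell_\nu=-\nu\cdot q$. Moreover,
\[
\int_{\T^n}m\,b=-q,\qquad\nu\cdot D^2\ol H(p)\nu=\int_{\T^n}m\;D\ell_\nu\cdot D_p^2H(y,p+Dv_p)D\ell_\nu>0 .
\]
\end{lemma}

\begin{proof}
Smoothness follows from the implicit function theorem, as in \cite[Section 2]{LTY}. Differentiating \eqref{eq:cell} in the direction $\nu$ gives $\cG\ell_\nu=-\nu\cdot q$, and integrating this against $m$ gives the first formula. Differentiating twice and integrating against $m$ gives the second. The integral is positive because $D\ell_\nu$ has mean $\nu\ne0$.
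\end{proof}

Put $E_R=\ol H(p)-\ol H_R(p)$ and $E_\eta=\ol H(p)-\ol H_\eta(p)$. By \eqref{eq:doob}, the cell problem for $H-\zeta_R$ provides an $R\Z^n$-periodic solution of
\begin{equation}\label{eq:wR}
-\cG w_R+N(Dw_R)=\zeta_R-E_R,\qquad\int_{Q_R}w_R=0 .
\end{equation}
In the random case, let $w^\ep$ and $U$ solve
\begin{align}
\ep w^\ep-\cG w^\ep+N(Dw^\ep)&=\zeta_\eta\quad\text{in }\R^n,\label{eq:wep}\\
U_t-\cG U+N(DU)&=\zeta_\eta\quad\text{in }\R^n\times(0,\infty),\qquad U(\cdot,0)=0,\label{eq:U}
\end{align}
with $w^\ep$ bounded and $U$ bounded on finite time intervals. We use two known facts.

First, these problems have unique classical solutions, $0\le U\le Ct$, $w^\ep\ge0$, and
\begin{equation}\label{eq:lip}
|Dw_R|\le C_0,\qquad\ep w^\ep+|Dw^\ep|\le C_0,
\end{equation}
where $C_0$ is independent of $R$, $\eta$, $\ep\in(0,1)$ and the realization. This follows from comparison and Bernstein's method; see \cite{AT2}. By elliptic regularity, the gradients are also uniformly bounded in $C^{1,1/2}$.

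Second, in view of \eqref{eq:doob}, the homogenization theorem \cite{LS,KRV,AS,AT1} says that almost surely
\begin{equation}\label{eq:hom}
\lim_{\ep\to0}\ep w^\ep(0)=\lim_{t\to\infty}\frac{U(0,t)}t=E_\eta .
\end{equation}
The theorem is usually stated for $\R^n$-stationary media, and our medium becomes one after a uniform random shift. By boundedness, \eqref{eq:hom} also holds in expectation.

\begin{lemma}\label{lem:energy}
We have $E_R\ge0$, $E_\eta\ge0$, and
\begin{align}
R^nE_R&=\int_{\R^n}m\,\zeta-\int_{Q_R}m\,N(Dw_R),\label{eq:energyR}\\
E_\eta&=\eta\int_{\R^n}m\,\zeta-\lim_{\ep\to0}\int_{\T^n}m\,\E\big[N(Dw^\ep)\big].\label{eq:energyeta}
\end{align}
In particular, $E_R\le CR^{-n}$, $E_\eta\le C\eta$, and $\int_{Q_R}\big(|Dw_R|^2+|\cG w_R|\big)\le C$.
\end{lemma}

\begin{proof}
At a minimum point of $w_R$, \eqref{eq:wR} gives $E_R\ge\zeta_R\ge0$. Since $w^\ep\ge0$, also $E_\eta\ge0$. Integrating \eqref{eq:wR} against $m$ gives \eqref{eq:energyR}. By uniqueness, $\E[w^\ep]$ is $\Z^n$-periodic. Take expectations in \eqref{eq:wep}, integrate against $m$ over $\T^n$, and use \eqref{eq:lip} and \eqref{eq:hom} to get \eqref{eq:energyeta}. The last assertions follow from \eqref{eq:N} and \eqref{eq:wR}.
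\end{proof}

\section{Proof of Theorems \ref{thm:random} and \ref{thm:periodic}}\label{sec:main}

In this section and the next, we assume that
\begin{equation}\label{eq:transient}
n\ge3,\qquad\text{or}\qquad n=2\ \text{ and }\ q\ne0 .
\end{equation}
Let $Y_t$ be the diffusion generated by $\cG$, with law $\bP_x$, expectation $\bE_x$ and semigroup $P_t$. We quote the following estimate of Norris \cite{No}, on which the ballistic estimate of \cite{LTY} is also based. For a smooth periodic drift $b$, the transition density of $Y$ satisfies
\begin{equation}\label{eq:gauss}
P_t(x,y)\le Ct^{-n/2}\exp\Big(-\frac{|y-x-\ol bt|^2}{Ct}\Big)\qquad\text{for all }t>0,\ x,y\in\R^n,
\end{equation}
where $\ol b=\int_{\T^n}mb$. In our case $\ol b=-q$. Define $\cK f=\int_0^\infty P_tf\,dt$.

\begin{proposition}[Ballistic bounds]\label{prop:green}
Let $\tau\in(0,1]$.
\begin{itemize}
\item[(i)] If $f\in L^1\cap L^\infty$, then $\|\cK f\|_\infty\le\tau\|f\|_\infty+C_\tau\|f\|_1$. The function $\cK f$ vanishes at infinity and solves $-\cG\cK f=f$.
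\item[(ii)] For $x\in Q_R$, we have $\displaystyle\int_0^{\tau R^2}P_t\zeta_R(x)\,dt\le C(1+|x|)^{-1/2}+C\sqrt\tau$.
\item[(iii)] If $f$ is $R\Z^n$-periodic, then $\displaystyle\|P_{\tau R^2}f\|_\infty\le C\tau^{-n/2}R^{-n}\int_{Q_R}|f|$.
\end{itemize}
\end{proposition}

\begin{proposition}[A single defect]\label{prop:defect}\leavevmode
\begin{itemize}
\item[(i)] Problem \eqref{eq:defect} has a solution $w>0$ that vanishes at infinity. If $c\in\R$ and $\tilde w$ solves \eqref{eq:defect} with $\zeta-c$ in place of $\zeta$, then $c=0$ and $\tilde w-w$ is constant.
\item[(ii)] $\kappa\ge\int m\,e^{-\Lambda w}\zeta>0$. The first inequality is an equality if $D_p^2H=\Lambda I_n$.
\item[(iii)] For every $\delta>0$, there are nonnegative $\ul w\in C^2_c(\R^n)$ and $\mu\in C^1_c(\R^n)$ with
\[
-\cG\ul w+N(D\ul w)\le\zeta-\mu,\qquad\int_{\R^n}m\,\mu\ge\kappa,\qquad\|\cK\mu\|_\infty\le\delta .
\]
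\end{itemize}
\end{proposition}

Part (iii) trades the bump $\zeta$ for a potential $\mu$ that has mass at least $\kappa$ but is felt only weakly by the diffusion. Both propositions are proved in Section \ref{sec:props}.

\subsection{Proof of Theorem \ref{thm:random}}
Here $n\ge2$ and $q\ne0$.

\medskip\noindent
{\bf Step 1: The upper bound.}
Let $\mathcal E=\int m\,N(Dw)>0$ and $\delta\in(0,\mathcal E)$. We claim that there is $M\ge\rho$ with the following property. If $\ep\le1/M$, and $\tilde w$ satisfies
\[
\ep\tilde w-\cG\tilde w+N(D\tilde w)=\zeta,\qquad|\ep\tilde w|+|D\tilde w|\le C_0\qquad\text{in }B_M,
\]
then $\int_{B_M}m\,N(D\tilde w)\ge\mathcal E-\delta$.

Otherwise, take counterexamples with $M\to\infty$. Along a subsequence, $\ep\tilde w$ converges locally uniformly to a constant $c$, and $\tilde w-\tilde w(0)$ converges in $C^2_{\rm loc}$. The limit solves \eqref{eq:defect} with $\zeta-c$ in place of $\zeta$, and its energy is at most $\mathcal E-\delta$ by Fatou's lemma. This contradicts Proposition \ref{prop:defect}(i).

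Call $k\in\Z^n$ isolated if $X_k=1$ and $X_j=0$ for $0<|j-k|\le2M$. The balls $B_M(k)$ around isolated sites are disjoint, and $\zeta_\eta=\zeta(\cdot-k)$ in each of them. By stationarity and the claim, for $\ep\le1/M$,
\[
\int_{\T^n}m\,\E\big[N(Dw^\ep)\big]\ge\E\Big[\mathbf 1_{\{0\text{ is isolated}\}}\int_{B_M}m\,N(Dw^\ep)\Big]\ge\eta(1-\eta)^{(4M+1)^n}(\mathcal E-\delta).
\]
Now \eqref{eq:energyeta} gives $\limsup_{\eta\to0}E_\eta/\eta\le\kappa+\delta$, and $\delta$ is arbitrary.

\medskip\noindent
{\bf Step 2: Comparison with a linear equation.}
Fix $\alpha\in(0,1)$, and set $\beta=\Lambda/\alpha$ and $a=(1-\alpha)\beta$. Let $0<\delta<\min\{1/a,1/2\}$, and take $\ul w,\mu$ from Proposition \ref{prop:defect}(iii). Choose $r\in\N$ such that $\zeta,\ul w,\mu$ are supported in $B_r$. For $S\subset\Z^n$, write $\mu_S=\sum_{k\in S}\mu(\cdot-k)$, and define $\ul w_S$ in the same way.

Take a new integer $M>2r$, so large that the set
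\[
I=M\Z^n+\{0,\dots,M-2r\}^n
\]
has density at least $1-\delta$ in $\Z^n$. Partition $\Z^n$ into the cubes $Mj+\{0,\dots,M-1\}^n$. Let $\Gamma$ consist of the sites $k\in I$ that are the only occupied site of their cube. Each $k\in I$ belongs to $\Gamma$ with probability $\eta'=\eta(1-\eta)^{M^n-1}$, and different cubes are independent. The balls $B_r(k)$, $k\in\Gamma$, are disjoint, so
\begin{equation}\label{eq:subsol}
-\cG\ul w_\Gamma+N(D\ul w_\Gamma)\le\zeta_\eta-\mu_\Gamma .
\end{equation}

Define
\[
Z(x,t)=\bE_x\Big[\exp\Big(-a\int_0^t\mu_\Gamma(Y_s)\,ds\Big)\Big],\qquad\psi=-\frac1\beta\log Z .
\]
By the Feynman--Kac formula and the Hopf--Cole transform,
\[
\psi_t-\cG\psi+\tfrac\beta2|D\psi|^2=(1-\alpha)\mu_\Gamma,\qquad\psi(\cdot,0)=0 .
\]
Convexity and \eqref{eq:N} give
\[
N\big(y,(1-\alpha)\xi+\xi'\big)\le(1-\alpha)N(y,\xi)+\alpha N(y,\xi'/\alpha)\le(1-\alpha)N(y,\xi)+\tfrac\beta2|\xi'|^2 .
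\]
Together with \eqref{eq:subsol}, this shows that $(1-\alpha)\ul w_\Gamma+\psi-\|\ul w\|_\infty$ is a subsolution of \eqref{eq:U}. It is bounded and Lipschitz on finite time intervals, so $U\ge\psi-\|\ul w\|_\infty$. By \eqref{eq:hom} and Jensen's inequality,
\begin{equation}\label{eq:annealed}
E_\eta\ge-\frac1\beta\limsup_{t\to\infty}\frac1t\log\E\big[Z(0,t)\big].
\end{equation}

\medskip\noindent
{\bf Step 3: Averaging over the bumps.}
Put $A_k(s,t)=\int_s^t\mu(Y_{s'}-k)\,ds'$ and $F(z)=1-e^{-az}$. Each cube contains at most one point of $\Gamma$. Hence
\begin{equation}\label{eq:sausage}
\begin{split}
\E\big[Z(0,t)\big]&=\bE_0\prod_{\text{cubes }\mathcal C}\Big(1-\eta'\sum_{k\in I\cap\mathcal C}F(A_k(0,t))\Big)\\
&\le\bE_0\exp\Big(-\eta'\sum_{k\in I}F(A_k(0,t))\Big).
\end{split}
\end{equation}
The last sum is a soft Wiener sausage, as in the annealed theory of \cite{Sz}. We cut it into slabs.

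Let $\omega=-q/|q|$ and $L\ge1$. Let $T_j$ be the first time at which $\omega\cdot Y=jL$, and set
\[
I_j=\{k\in I:\ jL\le\omega\cdot k<(j+1)L\},\qquad S_j=\sum_{k\in I_j}F\big(A_k(T_j,T_{j+1})\big).
\]
On the event $\{T_J\le t\}$, the last sum in \eqref{eq:sausage} is at least $S_0+\dots+S_{J-1}$.

\medskip\noindent
{\bf Step 4: One slab.}
In this step, constants may depend on $\alpha,\delta,M$, but not on $j$, $\eta$ or, unless indicated, $L$. By the strong Markov property, to estimate $S_j$ given the past we may start $Y$ at a point $x$ with $\omega\cdot x=jL$. Let $T$ be the hitting time of the level $(j+1)L$, and write $A_k=A_k(0,T)$.

By \eqref{eq:gauss}, $\bP_x(T>s)\le Ce^{-s/C}$ for $s\ge2L/|q|$. Since $S_j\le a\|\mu_I\|_\infty T$, we get $\bE_x[S_j^2]\le C_L$. By Lemma \ref{lem:ell}, $\ell_\omega(Y_t)-|q|t$ is a martingale, and so
\begin{equation}\label{eq:hit}
\big|\bE_x[T]-L/|q|\big|\le C .
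\end{equation}
The same argument gives \eqref{eq:hit} for any starting point, with $L$ replaced by the distance to the target level.

The function $\mu_I$ is $M\Z^n$-periodic, and its mean $\ol\mu$ with respect to $m$ is at least $(1-\delta)\kappa$. Applying It\^o's formula to a periodic solution of $-\cG\chi=\mu_I-\ol\mu$, we find
\[
\bE_x\int_0^T\mu_I(Y_s)\,ds\ge\ol\mu\,\bE_x[T]-C .
\]
Before time $T$, we have $\mu_I(Y_s)=\mu_{I_j}(Y_s)$ unless $\omega\cdot Y_s\le jL+r$ or $\omega\cdot Y_s\ge(j+1)L-r$. The expected time spent in the first region is at most $C$ by \eqref{eq:gauss}. The same is true of the second, by \eqref{eq:hit} applied at the entrance time. We can therefore fix $L$ so large that
\[
\sum_{k\in I_j}\bE_x[A_k]\ge(1-2\delta)\,\kappa L/|q| .
\]
By the Markov property, $\bE_x[A_k^2]\le2\|\cK\mu\|_\infty\bE_x[A_k]\le2\delta\,\bE_x[A_k]$. Since $F(z)\ge az-a^2z^2/2$, it follows that
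\[
\bE_x[S_j]\ge a\kappa'L/|q|,\qquad\text{where }\kappa'=(1-a\delta)(1-2\delta)\kappa .
\]
Using $e^{-z}\le1-z+z^2/2$ for $z\ge0$, we arrive at
\begin{equation}\label{eq:slab}
\bE_x\big[e^{-\eta'S_j}\big]\le\exp\big(-\eta'a\kappa'L/|q|+C_L\eta^2\big).
\end{equation}

\medskip\noindent
{\bf Step 5: The lower bound.}
Take $J=\lfloor(1-\delta)|q|t/L\rfloor$. By \eqref{eq:gauss}, $\bP_0(T_J>t)\le Ce^{-c_\delta t}$, where $c_\delta>0$ does not depend on $\eta$. Combining this with \eqref{eq:sausage} and iterating \eqref{eq:slab}, we obtain
\[
\limsup_{t\to\infty}\frac1t\log\E\big[Z(0,t)\big]\le\max\big\{-c_\delta,\ -(1-\delta)\eta'a\kappa'+C_L\eta^2\big\}.
\]
For small $\eta$, the second term is the larger one. Hence \eqref{eq:annealed} yields
\[
\liminf_{\eta\to0}E_\eta/\eta\ge(1-\alpha)(1-\delta)\kappa' .
\]
Let $\delta\to0$, and then $\alpha\to0$. \qed

\subsection{Proof of Theorem \ref{thm:periodic}}
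Recall that \eqref{eq:transient} is in force. It suffices to identify the limit $e\ge0$ of $R^nE_R$ along any subsequence on which it converges. We pass to further subsequences freely. By \eqref{eq:lip}, Lemma \ref{lem:energy} and Proposition \ref{prop:defect}(i),
\begin{equation}\label{eq:local}
Dw_R\to Dw\qquad\text{locally uniformly in }\R^n.
\end{equation}
In view of \eqref{eq:energyR}, the issue is how much energy is carried far from the bumps.

\medskip\noindent
{\bf Step 1: The macroscopic profile.}
Let $W_R(x)=w_R(Rx)$ for $x\in\T^n$. This function has mean zero, and $\int_{\T^n}|DW_R|^2\le CR^{2-n}$. So we may assume that $W_R\to W$ weakly in $H^1(\T^n)$ and strongly in $L^2(\T^n)$. If $n\ge3$, then $W=0$.

Let $n=2$ and $\varphi\in C^\infty(\T^2)$. Apply \eqref{eq:product} with $f_1=\varphi(\cdot/R)$ and $f_2=w_R$. By Lemma \ref{lem:energy}, all terms are bounded except the one containing $b\cdot Df_1$. Thus
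\[
R\int_{\T^2}W_R(x)\,(mb)(Rx)\cdot D\varphi(x)\,dx=O(1),
\]
and consequently $q\cdot DW=0$. (First integrals appear in the same way in the large-drift problems of \cite{BHN}.) If $p$ is not resonant, Fourier series show that $W=0$. If $p$ is resonant, they show that $W(x)=h(\nu\cdot x)$ for some $h\in H^1(\T)$. In all cases, $W$ is $\frac12$-H\"older continuous and invariant under translations by $\R q$.

\medskip\noindent
{\bf Step 2: Uniform convergence away from the bumps.}
We claim that
\begin{equation}\label{eq:uniform}
\lim_{M\to\infty}\ \limsup_{R\to\infty}\ \sup_{y\in Q_R\setminus B_M}\big|w_R(y)-W(y/R)\big|=0 .
\end{equation}
Let $\tau\in(0,1]$ and $t=\tau R^2$. If $\Xi$ is $W$ or $e^{-\Lambda W}$, then $\Xi((y-qt)/R)=\Xi(y/R)$, and \eqref{eq:gauss} gives
\begin{equation}\label{eq:transport}
\big|P_t[\Xi(\cdot/R)](y)-\Xi(y/R)\big|\le CR^{-1/2}\,\bE_y|Y_t-y+qt|^{1/2}\le C\tau^{1/4}.
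\end{equation}
Since $-\cG w_R\le\zeta_R$, we have $w_R\le P_tw_R+\int_0^tP_s\zeta_R\,ds$. By Proposition \ref{prop:green}(ii), (iii) and \eqref{eq:transport},
\[
w_R(y)\le W(y/R)+C(1+|y|)^{-1/2}+C\tau^{1/4}+C\tau^{-n/2}\|W_R-W\|_{L^1}\qquad\text{in }Q_R .
\]

For the opposite bound, set $\phi_R=e^{-\Lambda w_R}$. By \eqref{eq:N},
\[
\cG\phi_R=\Lambda\phi_R\big(-\cG w_R+\tfrac\Lambda2|Dw_R|^2\big)\ge-\Lambda E_R\,\phi_R .
\]
As $E_Rt\le C\tau$, it follows that
\begin{equation}\label{eq:phi}
\phi_R\le e^{C\tau}P_t\phi_R .
\end{equation}
For $\tau=1$, this and Proposition \ref{prop:green}(iii) give $\max\phi_R\le CR^{-n}\int_{Q_R}\phi_R$. Hence $\phi_R\ge\max\phi_R/(2C)$ on a subset of $Q_R$ of measure at least $R^n/(2C)$. On this subset, $w_R-\min w_R$ is bounded by a constant. Since $W_R$ is bounded in $L^2$, we conclude that $\min w_R\ge-C$.

Therefore $e^{-\Lambda W_R}\to e^{-\Lambda W}$ in $L^1(\T^n)$. Using \eqref{eq:phi} again, with Proposition \ref{prop:green}(iii) and \eqref{eq:transport}, we get
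\[
e^{-\Lambda w_R(y)}\le e^{C\tau}\big(e^{-\Lambda W(y/R)}+C\tau^{1/4}+o(1)\big)
\]
uniformly in $y$ as $R\to\infty$. Since $\tau$ is arbitrary, the two bounds prove \eqref{eq:uniform}.

\medskip\noindent
{\bf Step 3: Convergence of the gradients away from the bumps.}
Fix $\delta\in(0,1)$. If $p$ is not resonant, set $\Psi_R=0$. If $p$ is resonant, choose $h_\delta\in C^\infty(\T)$ with $\|h-h_\delta\|_{H^1}+\|h-h_\delta\|_\infty\le\delta/2$, and set $\Psi_R=h_\delta(\ell/R)$, where $\ell=\ell_\nu$. This function is $R\Z^2$-periodic. Since $\cG\ell=0$,
\begin{equation}\label{eq:Psi}
D\Psi_R=R^{-1}h_\delta'(\ell/R)\,D\ell,\qquad\cG\Psi_R=\tfrac12R^{-2}h_\delta''(\ell/R)\,|D\ell|^2 .
\end{equation}
Note that $\ell(y)=\nu\cdot y+O(1)$, that $D\ell$ is $\Z^2$-periodic with $\int_{\T^2}m|D\ell|^2=\sigma^2$, and that $x\mapsto\nu\cdot x$ maps Lebesgue measure on $\T^2$ to Lebesgue measure on $\T$.

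Let $\psi_R=w_R-\Psi_R$. By \eqref{eq:uniform}, there is $M\ge1/\delta$ such that $|\psi_R|<\delta$ in $Q_R\setminus B_M$ for large $R$. Following Boccardo and Murat \cite{BM}, we test with the truncation $\Pi(s)=\max\{-\delta,\min\{s,\delta\}\}$. If $\Phi'=\Pi$, the identity $\int_{Q_R}m\,\cG(\Phi(\psi_R))=0$ and Lemma \ref{lem:energy} give
\[
\frac12\int_{Q_R\cap\{|\psi_R|<\delta\}}m|D\psi_R|^2=-\int_{Q_R}m\,\Pi(\psi_R)\,\cG\psi_R\le C\delta+\int_{Q_R}m\,\Pi(\psi_R)\,\cG\Psi_R .
\]
The last integral is zero in the nonresonant case. In the resonant case, it converges to
\[
\frac{\sigma^2}2\int_\T(h-h_\delta)h_\delta''=-\frac{\sigma^2}2\int_\T(h-h_\delta)'h_\delta'\le C\delta .
\]
Thus
\begin{equation}\label{eq:strong}
\limsup_{R\to\infty}\int_{Q_R\setminus B_M}|Dw_R-D\Psi_R|^2\le C\delta .
\end{equation}
If $p$ is not resonant, \eqref{eq:local} and \eqref{eq:strong} show that $\int_{Q_R}mN(Dw_R)\to\int_{\R^n}mN(Dw)$. Then $e=\kappa$ by \eqref{eq:energyR}, as asserted.

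\medskip\noindent
{\bf Step 4: The effective equation in the resonant case.}
Let $\varphi\in C^\infty(\T)$ and $\Theta_R=\varphi(\ell/R)$. Multiply \eqref{eq:wR} by $m\Theta_R$ and use \eqref{eq:product}:
\[
\int_{Q_R}m\big(w_R\,\cG\Theta_R+Dw_R\cdot D\Theta_R+\Theta_RN(Dw_R)\big)=\int_{Q_R}m\,\Theta_R(\zeta_R-E_R).
\]
The right-hand side tends to $\varphi(0)\int m\zeta-e\int_\T\varphi$. The first term on the left tends to $\frac{\sigma^2}2\int_\T h\varphi''=-\frac{\sigma^2}2\int_\T h'\varphi'$.

We split the other two terms at $B_M$. By \eqref{eq:local}, their integral over $B_M$ tends to $\varphi(0)\int_{B_M}mN(Dw)$. On $Q_R\setminus B_M$, \eqref{eq:N} and \eqref{eq:strong} allow us to replace $Dw_R$ by $D\Psi_R$, with an error of at most $C_\varphi\sqrt\delta+o(1)$. We have $N(y,\xi)=\frac12\xi\cdot D_p^2H(y,p+Dv_p)\xi+O(|\xi|^3)$ for small $\xi$. So, by \eqref{eq:Psi} and Lemma \ref{lem:ell}, the resulting integral tends to
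\[
\sigma^2\int_\T h_\delta'\varphi'+\frac\gamma2\int_\T(h_\delta')^2\varphi .
\]
Letting $\delta\to0$, so that $M\to\infty$, we obtain
\begin{equation}\label{eq:effective}
\frac{\sigma^2}2\int_\T h'\varphi'+\frac\gamma2\int_\T(h')^2\varphi=\kappa\,\varphi(0)-e\int_\T\varphi\qquad\text{for all }\varphi\in C^\infty(\T).
\end{equation}

\medskip\noindent
{\bf Step 5: Solution of the effective equation.}
By \eqref{eq:effective}, the positive periodic function $z=\exp(-\gamma h/\sigma^2)$ satisfies
\[
z''=-\frac{2\gamma e}{\sigma^4}\,z\quad\text{in }(0,1),\qquad z'(0+)-z'(1-)=\frac{2\gamma\kappa}{\sigma^4}\,z(0).
\]
If $e=0$, then $z$ is constant, which contradicts $\kappa>0$. So we can write $2\gamma e/\sigma^4=4\theta^2$ with $\theta>0$. Positivity on $[0,1]$ forces $\theta<\pi/2$, and then $z(0)=z(1)$ forces $z(s)$ to be a multiple of $\cos(2\theta(s-\frac12))$. The jump condition becomes \eqref{eq:theta}. Finally,
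\[
e=\frac{2\sigma^4}\gamma\,\theta^2=\kappa\,\theta\cot\theta .
\]
This completes the proof. \qed

\section{Proof of Propositions \ref{prop:green} and \ref{prop:defect}}\label{sec:props}

\subsection{Ballistic bounds}

\begin{proof}[{\bf Proof of Proposition \ref{prop:green}}]
We first show that
\begin{equation}\label{eq:wake}
\int_\tau^\infty P_t(x,y)\,dt\le C_\tau(1+|x-y|)^{-1/2}.
\end{equation}
If $q=0$, then $n\ge3$, and \eqref{eq:gauss} gives the better bound $C_\tau(1+|x-y|)^{2-n}$.

Let $q\ne0$ and $d=|x-y|$. For $d/2\le|q|t\le2d$, we use $|y-x+qt|\ge\big|d-|q|t\big|$ in \eqref{eq:gauss}. These times contribute at most $Cd^{-n/2}\sqrt d$, and they occur only if $d\ge|q|\tau/2$. For all other times, $|y-x+qt|\ge(d+t)/C$, so that $P_t(x,y)\le Ct^{-n/2}e^{-(d+t)/C}$. Since $n\ge2$, \eqref{eq:wake} follows.

(i) The times $t\le\tau$ contribute at most $\tau\|f\|_\infty$ to $\cK f$. By \eqref{eq:wake}, the remaining part is at most $C_\tau\|f\|_1$, and it vanishes at infinity by dominated convergence. As $\tau$ is arbitrary, $\cK f$ vanishes at infinity. The equation follows from $\cG\int_0^tP_sf\,ds=P_tf-f$ and $\|P_tf\|_\infty\le Ct^{-n/2}\|f\|_1$.

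(ii) For $x\in Q_R$, every point of $R\Z^n$ is at distance at least $|x|$ from $x$. Hence, by \eqref{eq:gauss} and \eqref{eq:wake}, each single bump contributes at most $C(1+|x|)^{-1/2}$.

If $q=0$, the bumps that do not meet $B_R(x)$ contribute at most $CR^{-n}$ to $P_t\zeta_R(x)$ for $t\le R^2$, by \eqref{eq:gauss}. Their total contribution is at most $CR^{2-n}\le C(1+|x|)^{-1/2}$, and the number of other bumps is bounded.

Let $q\ne0$. Only a bounded number of bumps meet $B_{(|q|+1)R}(x)$. For $t\le R$, the others contribute at most $C\,\bP_x(|Y_t-x+qt|\ge R)\le Ce^{-R/C}$ to $P_t\zeta_R(x)$. So the integral over $t\le R$ is at most $C(1+|x|)^{-1/2}$.

Next let $s=jR\le\tau R^2$ with $j\ge1$. Denote by $d_k$ the distance from $Rk$ to the segment $\{x-qt:\ s\le t\le s+R\}$. By \eqref{eq:gauss},
\begin{align*}
\int_s^{s+R}P_t\zeta_R(x)\,dt&\le Cs^{-n/2}\sum_{k\in\Z^n}\int_s^{s+R}e^{-|Rk-x+qt|^2/(Cs)}dt\\
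&\le Cs^{-(n-1)/2}\sum_{k\in\Z^n}e^{-d_k^2/(2Cs)}.
\end{align*}
The last sum is bounded, because the segment has length $|q|R$ and $s\le R^2$. It remains to note that $\sum_{1\le j\le\tau R}(jR)^{-1/2}\le2\sqrt\tau$.

(iii) By \eqref{eq:gauss}, $\sum_{k\in\Z^n}P_{\tau R^2}(x,y+Rk)\le C(\tau R^2)^{-n/2}$.
\end{proof}

\subsection{The single-defect problem}

\begin{proof}[{\bf Proof of Proposition \ref{prop:defect}}]
(i) By \eqref{eq:lip} and Lemma \ref{lem:energy}, a subsequence of $w_R-w_R(0)$ converges in $C^2_{\rm loc}$ to a solution of \eqref{eq:defect}.

Let $\tilde w$ be any solution with right-hand side $\zeta-c$. Its gradient and its Laplacian are bounded, so $D\tilde w$ is uniformly continuous. Being in $L^2$, it vanishes at infinity. Testing the equation with far translates of a fixed cutoff function shows that $c=0$.

Let $f=\zeta-N(D\tilde w)\in L^1\cap L^\infty$ and $u=\tilde w-\cK f$. Then $\cG u=0$. For $k\in\Z^n$, the function $u(\cdot+k)-u$ solves the same equation and vanishes at infinity, so it is zero by the maximum principle. Thus $u$ is periodic, and hence constant. In other words, every solution vanishes at infinity after subtraction of a constant.

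By \eqref{eq:N}, the difference of two such normalized solutions solves a homogeneous linear equation with bounded drift and no zeroth-order term. So it is zero. The normalized solution $w$ solves an equation of the same type with right-hand side $\zeta\ge0$, $\zeta\not\equiv0$. The strong maximum principle gives $w>0$.

(iii) Let $0<2\ep<\min_{\operatorname{supp}\zeta}w$. Take a smooth convex function $\Phi$ with $\Phi=0$ on $(-\infty,\ep]$ and $\Phi'=1$ on $[2\ep,\infty)$, and set
\[
\ul w=\Phi(w),\qquad\mu=\tfrac12\Phi''(w)|Dw|^2 .
\]
Both functions have compact support. Since $\Phi'(w)=1$ on the support of $\zeta$,
\begin{equation}\label{eq:trunc}
-\cG\ul w=\zeta-\Phi'(w)N(Dw)-\mu .
\end{equation}
Convexity and $0\le\Phi'\le1$ give $N(D\ul w)\le\Phi'(w)N(Dw)$, which proves the differential inequality. Put $f_\ep=(1-\Phi'(w))N(Dw)\ge0$. Integrating \eqref{eq:trunc} against $m$, we get
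\begin{equation}\label{eq:mass}
\int m\,\mu=\kappa+\int m\,f_\ep\ge\kappa .
\end{equation}
Moreover, $-\cG(w-\ul w)=\mu-f_\ep$, and $w-\ul w$ vanishes at infinity. Hence
\[
\cK\mu=w-\ul w+\cK f_\ep\le2\ep+\cK f_\ep .
\]
The functions $f_\ep$ are uniformly bounded. Since $w>0$, they tend to zero in $L^1$ as $\ep\to0$. By Proposition \ref{prop:green}(i), $\|\cK\mu\|_\infty\le\delta$ for small $\ep$.

(ii) Keep the notation of (iii), and let $\Phi_1(s)=\int_0^s\Phi'(s')e^{-\Lambda s'}ds'$. Then $\Phi_1(w)$ has compact support, and
\[
-\cG(\Phi_1(w))=e^{-\Lambda w}\Big(\zeta-\mu+\Phi'(w)\big(\tfrac\Lambda2|Dw|^2-N(Dw)\big)\Big).
\]
Integrating against $m$ gives $\int m\,e^{-\Lambda w}\mu\ge\int m\,e^{-\Lambda w}\zeta$, with equality if $D_p^2H=\Lambda I_n$. On the support of $\mu$ we have $w\le2\ep$. So, by \eqref{eq:mass}, the left-hand side tends to $\kappa$ as $\ep\to0$.
\end{proof}

\appendix

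\section{The remaining cases}\label{sec:app}

It remains to prove Theorem \ref{thm:random} for $q=0$, Theorem \ref{thm:periodic} for $q=0$ and $n\le2$, and both theorems for $n=1$ and $q\ne0$. The periodic vector field $\mathcal J=mb-\frac12Dm$ is divergence free and has mean $-q$, and
\begin{equation}\label{eq:canonical}
m\,\cG u=\tfrac12\operatorname{div}(mDu)+\mathcal J\cdot Du .
\end{equation}

\subsection{Zero effective velocity}
Let $q=0$. Then $\mathcal J$ is the divergence of a smooth periodic antisymmetric matrix field (and $\mathcal J=0$ if $n=1$). So $m\,\cG u=\operatorname{div}(\mathsf ADu)$ for a bounded matrix field $\mathsf A$. Suppose that $f-\cG u+N(Du)=0$ where a Lipschitz function $\varphi$ is nonzero, and that either $\varphi$ has compact support or $\varphi$ and $u$ are $R\Z^n$-periodic. Multiplying by $m\varphi^2$ and using \eqref{eq:N}, we get
\begin{equation}\label{eq:cacc}
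\int m\,\varphi^2f\le C\int|\varphi||D\varphi||Du|-\frac\lambda2\int m\,\varphi^2|Du|^2\le C\int|D\varphi|^2,
\end{equation}
where the integrals are over $\R^n$ or $Q_R$, respectively.

Almost surely, for every $L$ there is a ball of radius $L$ on which $\zeta_\eta=0$. Apply \eqref{eq:cacc} with $u=w^\ep$, $f=\ep w^\ep$ and a cutoff function for this ball. Letting $\ep\to0$ gives $0\le E_\eta\le CL^{-2}$. Hence $E_\eta=0$.

In the periodic case, take $u=w_R$ and $f=E_R$. Let $\varphi$ vanish on $B_\rho$ and equal $1$ on $Q_R\setminus B_{R/4}$. We interpolate linearly in $|y|$ if $n=1$, and linearly in $\log|y|$ if $n=2$. Then \eqref{eq:cacc} gives $RE_R\le C/R$ for $n=1$, and $R^2E_R\le C/\log R$ for $n=2$. \qed

\subsection{Dimension one}
Let $n=1$ and $q\ne0$. After a reflection, we may assume that $q<0$. The field $\mathcal J$ is the constant $-q$, so that $\int_0^1b=-q\int_0^1m^{-1}>0$. For $\phi=u'$, the equation $-\cG u+N(Du)=f$ reads
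\begin{equation}\label{eq:ode}
\tfrac12\phi'=-b\phi+N(y,\phi)-f .
\end{equation}
Let $f\ge0$ be bounded, and suppose first that it vanishes near $-\infty$. Let $\phi[f]$ be the solution that vanishes near $-\infty$. It is nonpositive, and $N(y,\cdot)$ is nonincreasing on $(-\infty,0]$. Gronwall's inequality therefore gives
\begin{equation}\label{eq:contract}
\big|\phi[f_1]-\phi[f_2]\big|(y)\le C\int_{-\infty}^ye^{-(y-s)/C}|f_1-f_2|(s)\,ds .
\end{equation}
In particular, $\phi[f]$ exists globally. By \eqref{eq:contract}, the map $f\mapsto\phi[f]$ extends to all bounded $f\ge0$, and it commutes with integer translations.

The function $\phi=\phi[\zeta]$ decays exponentially, so its primitive solves \eqref{eq:defect}. The derivative of any other solution of \eqref{eq:defect} tends to zero at $-\infty$. It must then vanish to the left of $\operatorname{supp}\zeta$, because small nonzero solutions of \eqref{eq:ode} with $f=0$ grow exponentially towards the left. This gives uniqueness. By \eqref{eq:canonical},
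\[
\kappa=-\int_\R m\,\cG w=q\int_\R\phi>0 .
\]

Let $\ol\phi_R$ be the mean of $\phi[\zeta_R]$, and let $\ol\phi_\eta=\E\int_0^1\phi[\zeta_\eta]$. By \eqref{eq:contract}, $|\phi[\zeta_R]-\phi|\le Ce^{-R/C}$ on $Q_R$. In the random case, let $k$ be an occupied site closest to the origin. On $[0,1]$, \eqref{eq:contract} gives
\[
\Big|\phi[\zeta_\eta]-\sum_jX_j\phi(\cdot-j)\Big|\le C\sum_{j\ne k}X_je^{-|j|/C}.
\]
The term with index $j$ is present only if $j$ and another site of $[-|j|,|j|]$ are occupied. So the expectation of the right-hand side is $O(\eta^2)$. Thus
\begin{equation}\label{eq:means}
R\,\ol\phi_R\to\int_\R\phi,\qquad\qquad\ol\phi_\eta/\eta\to\int_\R\phi .
\end{equation}

Let $*$ stand for $R$ or $\eta$. By \eqref{eq:doob}, the function $u(y)=py+v_p(y)+\int_0^y\phi[\zeta_*]$ solves $-\frac12u''+H(y,u')-\zeta_*=\ol H(p)$. It is Lipschitz, and by the ergodic theorem $u(y)-(p+\ol\phi_*)y$ is sublinear. This difference is therefore a corrector, and $\ol H_*(p+\ol\phi_*)=\ol H(p)$.

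The functions $\ol H_*$ are convex, and by Lemma \ref{lem:energy} they converge pointwise to the smooth function $\ol H$. So their difference quotients over intervals shrinking to $p$ converge to $q$. Consequently,
\[
\ol H(p)-\ol H_*(p)=\ol H_*(p+\ol\phi_*)-\ol H_*(p)=(q+o(1))\,\ol\phi_* .
\]
Together with \eqref{eq:means}, this proves both theorems for $n=1$. \qed

\end{document}
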